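# A short proof that fat and dense fractal percolations are minimal for conformal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anttila, Eriksson-Bique and Pyörälä proved that no quasisymmetry lowers the Hausdorff dimension of fat fractal percolation, and that no *power* quasisymmetry lowers that of dense fractal percolation. We deduce both results from two elementary lemmas. The proof is self-contained, and it removes the restriction to power quasisymmetries.

## 1. Introduction

An injective map $f$ from $X\subset\mathbb R^d$ to a metric space $(Y,\rho)$ is an *$\eta$-quasisymmetry*, where $\eta$ is a homeomorphism of $[0,\infty)$, if

$$\rho(f(x),f(y))\le \eta\Big(\frac{|x-y|}{|x-z|}\Big)\,\rho(f(x),f(z))\qquad(x,y,z\in X,\ x\ne z).$$

It is a *power* quasisymmetry if one can take $\eta(t)=C\max\{t^\beta,t^{1/\beta}\}$. The *conformal dimension* $\mathcal C\dim_H X$ is the infimum of $\dim_H f(X)$ over all quasisymmetries $f$.

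Fix $d\ge1$, integers $N_n\ge2$ and probabilities $p_n$ for $n\ge1$. The *level-$n$ cubes* are the closed cubes of side $s_n=(N_1\cdots N_n)^{-1}$ that tile $[0,1]^d$. Mark each level-$n$ cube with probability $p_n$, all marks being independent. A cube *survives* if it and all its ancestors of positive level are marked. The percolation set is

$$F=\bigcap_{n\ge1}\ \bigcup\{\text{surviving level-}n\text{ cubes}\}.$$

Non-extinction is the event $F\neq\emptyset$.

**Theorem.** *Suppose that either*

* **(a)** *(fat percolation) $N_n=N$ for all $n$, and $p_n\to1$; or*
* **(b)** *(dense percolation) $p_n=p>0$ for all $n$, and $N_n\to\infty$.*

*Then, almost surely on non-extinction, $\dim_H f(F)\ge d$ for every quasisymmetry $f$ from $F$ to any metric space. In particular, $\mathcal C\dim_H F=\dim_H F=d$.*

### Previous results

Rossi and Suomala [6] showed that quasisymmetries can lower the dimension of classical fractal percolation, where $N_n$ and $p_n<1$ are both constant.

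Part (a) is due to Anttila, Eriksson-Bique and Pyörälä [1, Theorem 2.1]. They proved (b) for increasing $(N_n)$ and power quasisymmetries only [1, Theorem 2.2]. That theorem is printed with an equality $\dim_H f(F)=d$. Since snowflaking raises dimension, it is to be read as a lower bound, as in their abstract.

I know of no other proof of either result. To my knowledge, (b) for arbitrary quasisymmetries is new.

### What is new in the proof

As in [1], we find inside $F$ a regular Cantor set suited to each given $\eta$. For fat percolation, [1] builds these sets by subdividing cubes and *deleting* a cell. Here no cell is deleted. Instead we *shrink* every cell to a subcube, which we are free to choose. This has the following effects.

* **The probability reduces to a union bound.** A cell fails only if all its available subcubes fail. This replaces the subtree theorem for inhomogeneous branching processes [1, Theorem 4.1]. The total failure probability is arbitrarily small, so no zero–one law is needed.
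* **Every column of cells is complete.** There are no holes to estimate, and one chain of inequalities covers all $d\ge1$ and all exponents $\alpha<d$.
* **The same sets occur in both models.** The separate theory of dense Cantor sets [1, §3.2 and Theorem 5.3], with its logarithmic gaps, is not needed. That is where the power assumption entered.

We also bound covers directly, so there is no Frostman measure to construct and no estimate to transfer from cubes to balls.

Several ingredients are borrowed. Summing over columns and applying Hölder's inequality is the classical length–area method, as used in [1]. Absorbing losses on a density-zero set of scales appears in Hakobyan [4]. The recursion over depth in Lemma 2 follows Chayes, Chayes and Durrett [2]. Dayan [3] also uses subtrees to find regular subsets of fractal percolation. No result from these papers is assumed.

### Conventions

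Cubes are closed and axis-parallel, and $|A|$ is the diameter of $A$. We use the maximum norm on $\mathbb R^d$, so the diameter of a cube is its side. This choice changes neither Hausdorff dimension nor the class of quasisymmetries.

Quasisymmetries are continuous. Beyond that, we use only the following standard inequality (compare [5, Proposition 10.8]). Put $\psi(t)=2\eta(3t)$. If $A,B\subset X$ are bounded sets that intersect, and $|B|>0$, then

$$|f(A)|\le\psi\big(|A|/|B|\big)\,|f(B)|. \tag{1}$$

Indeed, take $x\in A\cap B$ and $z\in B$ with $|x-z|\ge|B|/3$. Then $\rho(f(x),f(y))\le\eta(3|A|/|B|)\,|f(B)|$ for every $y\in A$.

## 2. Grid sets

Let $M\ge4$ be an integer and let $L_1,L_2,\ldots\ge1$. A *grid* is a tree of cubes built as follows. Generation $0$ is a single cube $Q_0$. To form generation $k$, cut each cube of generation $k-1$ into $M^d$ congruent *cells*. Anywhere in each cell, choose one *child* cube whose side is $1/L_k$ times that of the cell. The limit set of the grid is the compact set

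$$K=\bigcap_k\ \bigcup\{\text{cubes of generation }k\}.$$

We call $K$ an *$(M,L)$-grid set* if $(L_k)$ is bounded and $L_k=L$ for all $k$ outside a set of density zero. For part (a) we only need the case $L_k\equiv L$.

Every cube $Q$ of the grid meets $K$. The cells of $Q$ form $M^{d-1}$ parallel *columns* of $M$ cells each. The two end cells of a column are at distance $(1-2/M)|Q|\ge|Q|/2$, so

$$|K\cap Q|\ge|Q|/2. \tag{2}$$

In particular, $K$ has no isolated points.

**Lemma 1.** *Fix $\eta$, $L$ and $0<\alpha<d$. If $M$ is large enough, then $\dim_H f(K)\ge\alpha$ for every $(M,L)$-grid set $K$ and every $\eta$-quasisymmetry $f$ on $K$.*

*Proof.* Put

$$\theta(\lambda)=\psi(2)^d\,\psi(4\lambda)^d\,\psi(2/M)^{d-\alpha},$$

and let $M$ be so large that $\theta(L)\le1/2$. Write $w(Q)=|f(K\cap Q)|$, which is positive by (2).

*Step 1: one subdivision.* Let $Q$ have generation $k-1$. Let $Q_1,\dots,Q_M$ be its children in one column, in order, and pick $x_i\in K\cap Q_i$. Then $|K\cap Q|\le2|x_1-x_M|$. Also, by (2),

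$$|x_i-x_{i+1}|\le 2|Q|/M=2L_k|Q_i|\le4L_k|K\cap Q_i|.$$

Applying (1), the triangle inequality, and (1) again gives

$$w(Q)\le\psi(2)\,\rho(f(x_1),f(x_M))\le\psi(2)\,\psi(4L_k)\sum_{i=1}^M w(Q_i).$$

Raise this to the power $d$, use $(\sum_{i=1}^M a_i)^d\le M^{d-1}\sum_{i=1}^M a_i^d$, and average over the $M^{d-1}$ columns. We get

$$w(Q)^d\le\psi(2)^d\,\psi(4L_k)^d\sum_{Q'}w(Q')^d,$$

where $Q'$ runs over all children of $Q$. By (1) and (2), $w(Q')\le\psi(2/M)\,w(Q)$. Applying this to the factor $w(Q')^{d-\alpha}$ of each term yields

$$w(Q)^\alpha\le\theta(L_k)\sum_{Q'}w(Q')^\alpha. \tag{3}$$

The numbers $\theta(L_k)$ are bounded, and are at most $1/2$ outside a set of density zero. Hence there is $C\ge1$ with $\theta(L_1)\cdots\theta(L_k)\le C$ for all $k$.

*Step 2: covers.* Let $V_1,\dots,V_J$ be nonempty relatively open sets covering $f(K)$, and put $U_j=f^{-1}(V_j)$. Since $K$ has no isolated points, $|U_j|>0$.

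For each $j$, take the first generation whose cubes have side at most $|U_j|$, and *select* those of its cubes that meet $U_j$. The sides in consecutive generations have ratio at most $R=M\sup_kL_k$. So, by comparing volumes, at most $(R+2)^d$ cubes are selected for this $j$. By (1), each of them has $w(Q)\le\psi(1)|V_j|$.

Every infinite branch of the grid shrinks to a point of some $U_j$, and therefore contains a selected cube. Starting from $Q_0$, apply (3) repeatedly, stopping at selected cubes. This ends by the last generation that contains a selected cube, and gives

$$0<w(Q_0)^\alpha\le C\sum_{Q\text{ selected}}w(Q)^\alpha\le C\,(R+2)^d\,\psi(1)^\alpha\sum_{j=1}^J|V_j|^\alpha .$$

The constants do not depend on the cover. Since $f(K)$ is compact, finite open covers suffice to show that $\mathcal H^\alpha(f(K))>0$. ∎

## 3. Choosing a grid

Suppose now that each cell offers several choices. A *candidate tree* is built like a grid, except that at step $k$ each cell receives at least $b_k\ge1$ cubes, with disjoint interiors and with side $1/L_k$ times that of the cell. We call all cubes of this tree, including its root, *candidates*. The tree is deterministic.

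**Lemma 2.** *Let the candidates be open or closed independently, those of generation $k$ being closed with probability at most $\varepsilon_k$. Suppose that $\delta>0$ satisfies*

$$M^d(\varepsilon_k+\delta)^{b_k}\le\delta\qquad\text{for all }k\ge1. \tag{4}$$

*Then, with probability at least $1-\varepsilon_0-\delta$, the tree contains a grid of open candidates starting at the root.*

*Proof.* Call every candidate *$0$-good*. Call a candidate *$(h+1)$-good* if it is open and each of its cells contains an $h$-good candidate of the next generation.

We claim that a candidate of generation $k$ fails to be $h$-good with probability at most $\varepsilon_k+\delta$. This is trivial for $h=0$. Suppose it holds for $h$ and all $k$. The candidates in a cell have disjoint subtrees, so they are $h$-good independently. The probability of not being $(h+1)$-good is therefore at most

$$\varepsilon_k+M^d(\varepsilon_{k+1}+\delta)^{b_{k+1}}\le\varepsilon_k+\delta ,$$

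which proves the claim.

Call a candidate *good* if it is $h$-good for all $h$. These events decrease in $h$, so the root is good with probability at least $1-\varepsilon_0-\delta$. Each cell offers only finitely many choices, so each cell of a good candidate contains a good candidate of the next generation. Choosing one in each cell, generation by generation, gives the grid. ∎

## 4. Proof of the theorem

In case (a), put $L=N$. In case (b), put $L=2$. Fix $M=L^m$ with $m\ge2$, and fix $0<\delta\le1/(4M^d)$. In case (b), also require $\delta<p$.

**Claim.** *There is an $n$ with the following property. Condition on the marks of levels at most $n$, and suppose that some level-$n$ cube $Q_0$ survives. Then $F$ contains an $(M,L)$-grid set with conditional probability at least $1-2\delta$.*

*Proof in case (a).* The candidates of generation $k$ are all the cubes of level $n+k(m+1)$ in $Q_0$. Thus $L_k=N$, and each cell offers $N^d\ge2$ choices.

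Call a candidate open if all its subcubes in the next $m+1$ levels are marked. Different candidates use disjoint sets of marks. Each uses a fixed number of marks, all of level greater than $n$. Since $p_j\to1$, we can choose $n$ so that every candidate is closed with probability at most $\delta$.

Then (4) holds with $\varepsilon_k=\delta$ and $b_k=2$, so Lemma 2 applies. All cubes in a grid of open candidates survive, so its limit set lies in $F$. ∎

*Proof in case (b).* Choose an integer $b\ge1$ with $M^d(1-p+\delta)^b\le\delta$. Then choose $n$ so that $N_j\ge M(b+1)$ for all $j>n$. For these $j$, write

$$N_j=(2M)^{t_j}M\lambda_j,\qquad t_j\in\{0,1,2,\dots\},\quad b+1\le\lambda_j<2M(b+1).$$

Declare the root $Q_0$ open. For each $j>n$, we descend from level $j-1$ to level $j$ in $t_j+1$ generations.

* In each of the first $t_j$ generations, the candidates in a cell are the $2^d$ cubes of half its side that tile it. They are always open. Here $L_k=2$, and (4) holds with $\varepsilon_k=0$ and $b_k=2$.
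* In the last generation, the cells have side $s_{j-1}/((2M)^{t_j}M)=\lambda_js_j\ge(b+1)s_j$. So each contains at least $b$ level-$j$ cubes. These are its candidates, and they are open when marked. Here $L_k=\lambda_j$, and (4) holds with $\varepsilon_k=1-p$ and $b_k=b$.

No mark is used twice, so Lemma 2 applies. The $\lambda_j$ are bounded. Since $t_j\to\infty$, generations of the second kind have density zero. Hence the limit set of the resulting grid is an $(M,2)$-grid set. By induction on $j$, the level-$j$ cubes of this grid survive, so the limit set lies in $F$. ∎

*Conclusion.* If no level-$n$ cube survives, then $F$ is empty. So, by the Claim, outside an event of probability at most $2\delta$, the set $F$ is empty or contains an $(M,L)$-grid set. Let $\delta\to0$, and then intersect over the countably many values of $m$. We find that, almost surely on non-extinction,

$$F\text{ contains an }(L^m,L)\text{-grid set }K_m\text{ for every }m\ge2 .$$

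Fix such a realization. Let $f$ be any quasisymmetry on $F$, with distortion function $\eta$, and let $0<\alpha<d$. For large $m$, Lemma 1 gives

$$\dim_H f(F)\ge\dim_H f(K_m)\ge\alpha .$$

Letting $\alpha\to d$ gives $\dim_H f(F)\ge d$. Since $\mathcal C\dim_H F\le\dim_H F\le d$, the theorem follows. ∎

## References

1. R. Anttila, S. Eriksson-Bique and A. Pyörälä, *Quasisymmetric mappings on two variants of fractal percolation*, arXiv:2510.06900 (2025).
2. J. T. Chayes, L. Chayes and R. Durrett, *Connectivity properties of Mandelbrot's percolation process*, Probab. Theory Related Fields 77 (1988), 307–324.
3. Y. Dayan, *Diophantine approximations on random fractals*, arXiv:1807.05023.
4. H. Hakobyan, *Conformal dimension: Cantor sets and Fuglede modulus*, Int. Math. Res. Not. IMRN 2010, no. 1, 87–111; arXiv:0808.2672.
5. J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.
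6. E. Rossi and V. Suomala, *Fractal percolation and quasisymmetric mappings*, Int. Math. Res. Not. IMRN 2021, no. 10, 7372–7393.
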